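\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\sc An optimal design problem with non-standard growth: relaxation for arbitrary sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the relaxation of a two-phase optimal design energy with perimeter penalisation, in which one density has growth $p$ and the other has growth $q\ge p$. The design may be any set of finite perimeter, the ratio $q/p$ is arbitrary and, if the second density is $q$-coercive, no convexity is required. The relaxed energy is the integral of the quasiconvex envelope plus the perimeter, with no singular part. Two examples show that the formula can fail without our hypotheses on the densities.

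Volume constraints, boundary conditions and the optimal design of thin films are also treated.
\end{abstract}

\section{Introduction}

In the articles \cite{BZ1,BZ2}, Barroso and Zappale studied the relaxation of the energy
\begin{equation}\label{F}
F(\chi,u;A):=\int_A \chi\,W_1(\nabla u)+(1-\chi)\,W_0(\nabla u)\,dx+|D\chi|(A).
\end{equation}
Here $A$ is an open subset of a bounded open set $\Omega\subset\R^N$, $\chi\in BV(\Omega;\{0,1\})$ and $u\in W^{1,p}(\Omega;\R^d)$. We omit $A$ in \eqref{F} when $A=\Omega$.

Energies of this type describe a body made of two materials, one of which occupies the set $E=\{\chi=1\}$. The perimeter term prevents the materials from mixing on a fine scale (see \cite{AB,KL}). They also appear in models of brutal damage \cite{FM}, where $E$ is the damaged region. We are interested in the case where the two materials respond to large strains with different exponents. Thus we assume that
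\begin{equation}\label{pq}
1<p\le q<+\infty
\end{equation}
and that $W_0,W_1:\R^{d\times N}\to\R$ are continuous and satisfy, for some $\beta>0$,
\begin{equation}\label{growth}
0\le W_1(\xi)\le\beta(1+|\xi|^p),\qquad 0\le W_0(\xi)\le\beta(1+|\xi|^q),\qquad\forall\xi\in\R^{d\times N}.
\end{equation}
We call $E$ the soft phase and $\Omega\setminus E$ the hard phase.

Set $f(b,\xi):=bW_1(\xi)+(1-b)W_0(\xi)$ for $b\in\{0,1\}$. The relaxed functionals of \cite{BZ1,BZ2} are
\begin{align*}
\cF(\chi,u;A):=\inf\Big\{\liminf_{n\to+\infty}F(\chi_n,u_n;A):\ &u_n\in W^{1,q}(A;\R^d),\ u_n\weak u\text{ in }W^{1,p}(A;\R^d),\\
&\chi_n\weakstar\chi\text{ in }BV(A;\{0,1\})\Big\}
\end{align*}
and $\cF_\loc(\chi,u;A)$, which is defined in the same way with $W^{1,q}_\loc$ in place of $W^{1,q}$. For the analogous problem without the field $\chi$ we refer to \cite{ABF,FMy}.

Suppose that both densities are convex with growth at most $q$, and that $q<\frac{Np}{N-1}$. It was shown in \cite{BZ1} that $\cF_\loc$, when finite, has the form
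\begin{equation}\label{nus}
\cF_\loc(\chi,u;A)=F(\chi,u;A)+\nu^s(\chi,u;A),
\end{equation}
where $\nu^s$ is a non-negative singular measure. The main theorem of \cite{BZ2} states that, under \eqref{pq} and \eqref{growth}, one has $\cF_\loc(\chi,u;\Omega)=\cF(\chi,u;\Omega)=F(\chi,u)$, provided that
\begin{itemize}
\item $W_0$ and $W_1$ are convex and $\Omega$ is an extension domain;
\item $E\subset\subset\Omega$ is open and connected, and for both $E$ and $\Omega\setminus\overline E$ the perimeter equals the $\HH$ measure of the topological boundary;
\item $u\in W^{1,q}(\Omega\setminus\overline E;\R^d)$.
\end{itemize}
Corollary 3.4 of \cite{BZ2} extends this to densities whose quasiconvex envelopes are convex. To our knowledge these are the best results available for \eqref{F}. They concern special pairs $(\chi,u)$, and they exclude the genuinely quasiconvex densities of nonlinear elasticity.

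In this paper we remove all the assumptions on $E$ and the convexity of $W_1$. When $W_0$ is coercive, we also remove the convexity of $W_0$ and the assumption on $u$. Let $Qf$ be the quasiconvex envelope of $f$ in the second variable, and set
$$\overline F(\chi,u;A):=\int_AQf(\chi,\nabla u)\,dx+|D\chi|(A)\in[0,+\infty].$$

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be bounded and open, and let \eqref{pq} and \eqref{growth} hold. Let $\chi\in BV(\Omega;\{0,1\})$ and $u\in W^{1,p}(\Omega;\R^d)$. Assume one of the following conditions:
\begin{itemize}
\item[\rm(H1)] there is $c>0$ such that $W_0(\xi)\ge c|\xi|^q-1/c$ for every $\xi\in\R^{d\times N}$;
\item[\rm(H2)] $QW_0$ is convex and $(1-\chi)\nabla u\in L^q(\Omega;\R^{d\times N})$.
\end{itemize}
Then
\begin{equation}\label{rep}
\cF_\loc(\chi,u;A)=\overline F(\chi,u;A)\quad\text{for every open set }A\subset\Omega.
\end{equation}
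If, in addition, $\Omega$ has Lipschitz boundary, or $u\in W^{1,q}(\Omega\setminus K;\R^d)$ for some compact set $K\subset\Omega$, then also $\cF(\chi,u;\Omega)=\overline F(\chi,u;\Omega)$.
\end{theorem}

Under (H1), the theorem identifies the relaxed energy on the whole space $BV(\Omega;\{0,1\})\times W^{1,p}(\Omega;\R^d)$. Theorem 1.1 and Corollary 3.4 of \cite{BZ2} are special cases of (H2), with $K=\overline E$.

The main difficulty is the upper bound. In general one cannot keep $\chi$ fixed, by Zhikov's example \cite{Z}. In \cite{BZ2} the set $E$ is surrounded by a soft buffer layer, obtained from Schmidt's one-sided approximation theorem \cite{S}, and $u$ is then mollified. Such a layer exists only for special sets (see \cite{GHL}). For instance, it does not exist when $E$ is a dense union of small balls. In that case every convolution of $u$ averages over a part of $E$, where $\nabla u$ need not belong to $L^q$.

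We therefore replace averages by medians. The median of $u$ on a ball is insensitive to a set with small relative volume and perimeter, and the points where $E$ is not small in this sense can be added to the soft phase at a vanishing cost. This gives smooth pairs $(\chi_n,u_n)$ with $|D\chi_n|(\Omega)\to|D\chi|(\Omega)$ and
$$|\nabla u_n|\le C\,M(|\nabla u|),\qquad(1-\chi_n)|\nabla u_n|\le C\,M\big((1-\chi)|\nabla u|\big),$$
where $M$ is the maximal operator (Proposition \ref{approx}). The construction does not depend on the exponents or on the densities.

Several ingredients come from earlier work. Smoothed medians were used to approximate Besov and Triebel--Lizorkin functions by Heikkinen, Koskela and Tuominen \cite{HKT}. Our Lemma \ref{median} is a variant of the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite{DCL}. The idea of discarding the balls that contain too much surface is familiar in fracture mechanics \cite{CCS,CCI}, and we also use the almost one-sided approximation of Chen, Torres and Ziemer \cite{CTZ}. The problem where $E$ is a void ($W_1=0$, with $L^1$ convergence of $u_n$) was solved by Braides, Chambolle and Solci \cite{BCS} and by Santilli and Schmidt \cite{SS}. As in those papers, our lower bound rests on semicontinuity in $SBV$. Their recovery sequences need no gradient bound inside the void, whereas here both phases must be controlled at once.

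The hypotheses on the densities cannot simply be dropped. The exponent $q$ in (H1) cannot be lowered, and convexity in (H2) cannot be replaced by polyconvexity (Example \ref{ex1}). If both densities are allowed to have growth $q$, then concentration does occur: in Example \ref{ex2} the measure $\nu^s$ is exactly four times a Dirac mass. For convex densities without coercivity and $(1-\chi)\nabla u\notin L^q$, we prove the formula for $\cF_\loc$ when $E$ is as in \cite{BZ2} (Proposition \ref{nice}). For general sets we leave that case open.

The formula is unchanged if one prescribes the volume of the phases or the boundary values of $u_n$ (Corollary \ref{constraints}).

Section 2 collects the notation and the results we quote. Section 3 contains the proof of Theorem \ref{main}, its variants and the examples. In Section 4 we apply the theorem to thin films.

\section{Preliminaries}

Throughout, $\Omega\subset\R^N$ is bounded and open, and we use the following notation:
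\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$, and $\chi_A$ is its characteristic function;
\item $P(E;A)=|D\chi_E|(A)$ is the perimeter of $E$ in $A$;
\item $(g)_B$ is the mean value of $g$ on a ball $B$;
\item $Mg$ is the Hardy--Littlewood maximal function of $g$, extended by zero outside $\Omega$; recall that $M$ is bounded on $L^s$ for $s>1$;
\item $\chi_n\weakstar\chi$ means that $\chi_n\to\chi$ in $L^1$ and $\sup_n|D\chi_n|(\Omega)<+\infty$;
\item $C$ is a positive constant whose value may vary.
\end{itemize}

We begin with a special case of Ioffe's theorem \cite{I}.

\begin{theorem}\label{ioffe}
Let $V:\R^{d\times N}\to[0,+\infty)$ be convex. If $\zeta_n\to\zeta$ in $L^1(\Omega;\{0,1\})$ and $u_n\weak u$ in $W^{1,1}(\Omega;\R^d)$, then $\int_\Omega\zeta V(\nabla u)\,dx\le\liminf_n\int_\Omega\zeta_nV(\nabla u_n)\,dx$.
\end{theorem}

We refer to \cite{AFP} for functions of bounded variation. We use the coarea formula, the lower semicontinuity of the total variation, De Giorgi's blow-up theorem and the Poincar\'e inequality on a ball $B$ of radius $R$,
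\begin{equation}\label{poincare}
\int_B|z-(z)_B|\,dx\le C_PR\,|Dz|(B),\qquad C_P=C_P(N).
\end{equation}
If $g\in W^{1,1}\cap L^\infty$ and $\zeta\in BV(\Omega;\{0,1\})$, then $\zeta g\in SBV$, its jump set satisfies $\HH(J_{\zeta g})\le|D\zeta|(\Omega)$, and
\begin{equation}\label{leibniz}
\nabla(\zeta g)=\zeta\nabla g,\qquad|D(\zeta g)|\le\zeta|\nabla g|\,dx+\|g\|_\infty|D\zeta|.
\end{equation}
If $\Psi$ is a diffeomorphism of $\R^N$ with $\|\nabla\Psi-I\|_\infty\le t\le\frac12$, then
\begin{equation}\label{diffeo}
|D(\zeta\circ\Psi)|(A)\le(1+Ct)\,|D\zeta|(\Psi(A)).
\end{equation}

We need two standard facts about a set $\Omega$ with Lipschitz boundary. First, every $\chi\in BV(\Omega;\{0,1\})$ has an extension in $BV(\R^N;\{0,1\})$ with $|D\chi|(\partial\Omega)=0$, by \cite[Proposition 3.21]{AFP} and the coarea formula. Second, there is $Y\in C_c^\infty(\R^N;\R^N)$ such that
\begin{equation}\label{push}
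\Psi_t:=\mathrm{id}+tY\ \text{ maps $\overline\Omega$ into $\Omega$ for all small }t>0.
\end{equation}
The field $Y$ is obtained by gluing the inward directions of the local graph representations of $\partial\Omega$ with a partition of unity.

The following theorem of Schmidt \cite{S} is used only in Proposition \ref{nice}.

\begin{theorem}\label{schmidt}
Let $D\subset\R^N$ be bounded and open, with $\HH(\partial D)=P(D;\R^N)<+\infty$. Then there are smooth open sets $D_j\subset\subset D$ with $|D\setminus D_j|\to0$ and $P(D_j;\R^N)\to P(D;\R^N)$.
\end{theorem}

The quasiconvex envelope of a continuous function $V\ge0$ is given by
\begin{equation}\label{Q}
QV(\xi)=\inf\Big\{\int_{(0,1)^N}V(\xi+\nabla\varphi)\,dx:\varphi\in W^{1,\infty}_0((0,1)^N;\R^d)\Big\}.
\end{equation}
It is continuous and quasiconvex, and it lies above every convex minorant of $V$. We recall the classical relaxation theorem \cite[Theorem 9.1]{D}.

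\begin{theorem}\label{dac}
Let $V$ be continuous with $0\le V(\xi)\le C(1+|\xi|^q)$. Let $A$ be bounded and open, and let $v\in W^{1,q}(A;\R^d)$. Then there are $\varphi_k\in W^{1,q}_0(A;\R^d)$ such that $\varphi_k\to0$ in $L^q$ and $\int_AV(\nabla v+\nabla\varphi_k)\,dx\to\int_AQV(\nabla v)\,dx$.
\end{theorem}

The next result is Ambrosio's theorem (\cite{A}, \cite[Theorem 5.29]{AFP}), applied to the integrand $\chi_A(x)V(\xi)+\tau|\xi|^s$ with $\tau\to0^+$.

\begin{theorem}\label{ambrosio}
Let $s>1$, let $V$ be quasiconvex with $0\le V(\xi)\le C(1+|\xi|^s)$, and let $A\subset\Omega$ be measurable. Suppose that $w_n,w\in SBV(\Omega;\R^d)$, $w_n\to w$ in $L^1$ and $\sup_n\big(\|\nabla w_n\|_{L^s}+\HH(J_{w_n})\big)<+\infty$. Then $\int_AV(\nabla w)\,dx\le\liminf_n\int_AV(\nabla w_n)\,dx$.
\end{theorem}

We end this section with the two operations on which our construction is based.

\emph{Mollification with variable radius.} Fix $\ell\in C^\infty(\R^N;[0,1])$ such that $\{\ell>0\}=\Omega$ and $|\nabla\ell|\le1$; a rapidly converging sum of bump functions will do. Then $\ell\le\dist(\cdot,\partial\Omega)$. Let $\rho$ be the standard radial mollifier, which is positive on $B(0,1)$. For $0<\eps<1$ and a Radon measure or locally integrable function $\nu$ on $\Omega$, set
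$$S_\eps\nu(x):=r^{-N}\int\rho\Big(\frac{y-x}{r}\Big)\,d\nu(y),\qquad r=\eps\ell(x).$$
Then $S_\eps\nu\in C^\infty(\Omega)$. The kernel is bounded by $Cr^{-N}$ and its $x$-gradient by $Cr^{-N-1}$. Since $S_\eps$ leaves affine maps unchanged, for every affine map $a$ we have
\begin{equation}\label{S}
|S_\eps g(x)-a(x)|+r\,|\nabla S_\eps g(x)-\nabla a|\le C\,(|g-a|)_{B(x,r)}.
\end{equation}

\emph{Medians.} For a ball $B$ and a scalar function $w\in L^1(B)$, let
$$m(w;B):=\min\big\{t\in\R:|B\cap\{w>t\}|\le\tfrac12|B|\big\}.$$
Writing $m=m(w;B)$, we have
\begin{equation}\label{med}
|B\cap\{w\le m\}|\ge\tfrac12|B|,\qquad|B\cap\{w\ge m\}|\ge\tfrac12|B|,\qquad|m|\le2(|w|)_B.
\end{equation}

\section{Main Result}

In this section we prove Theorem \ref{main}, namely that $\cF_\loc=\overline F$ under (H1) or (H2), and that $\cF=\overline F$ under the additional condition at the boundary. The upper bound needs neither convexity nor coercivity. It holds for every pair in
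$$\cD:=\big\{(\chi,u)\in BV(\Omega;\{0,1\})\times W^{1,p}(\Omega;\R^d):(1-\chi)\nabla u\in L^q(\Omega;\R^{d\times N})\big\}.$$
We say that $(\chi_n,u_n)\to(\chi,u)$ in $\cD$ if
\begin{gather*}
\chi_n\to\chi\text{ in }L^1,\qquad|D\chi_n|(\Omega)\to|D\chi|(\Omega),\\
u_n\to u\text{ in }W^{1,p},\qquad(1-\chi_n)\nabla u_n\to(1-\chi)\nabla u\text{ in }L^q.
\end{gather*}

\begin{remark}\label{cont}
This convergence comes from a metric, so diagonal arguments are allowed. By \eqref{growth} and Vitali's convergence theorem, $F$ and $\overline F$ are continuous on $\cD$.
\end{remark}

We first show that the oscillation of medians is controlled by the gradient outside a small set.

\begin{lemma}\label{median}
There are $\delta,C>0$, depending only on $N$, with the following property. Let $B$ be a ball of radius $R$, let $w\in W^{1,1}(B)$, and let $E$ satisfy
\begin{equation}\label{small}
|E\cap B|+R\,P(E;B)\le\delta|B|.
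\end{equation}
Then, for any two balls $B',B''\subset B$ with radii at least $R/6$,
$$|m(w;B')-m(w;B'')|\le CR\,\big((1-\chi_E)|\nabla w|\big)_B.$$
\end{lemma}

\begin{proof}
Let $\kappa:=6^{-N}/2$ and $\delta:=\min\{\kappa/2,\kappa/(4C_P)\}$. We may assume that $a:=m(w;B')<b:=m(w;B'')$. Set
$$z:=(1-\chi_E)\min\{(w-a)^+,\,b-a\}.$$
By \eqref{med}, $z=0$ on a set of measure at least $\kappa|B|$. Also, $z=b-a$ on $(B''\cap\{w\ge b\})\setminus E$, which has measure at least $\kappa|B|/2$. Hence, by \eqref{poincare} and \eqref{leibniz},
$$\frac\kappa2|B|(b-a)\le\int_B|z-(z)_B|\,dx\le C_PR\int_{B\setminus E}|\nabla w|\,dx+C_PR\,P(E;B)(b-a).$$
By \eqref{small}, the last term is at most $\frac\kappa4|B|(b-a)$, so it can be absorbed in the left-hand side.
\end{proof}

The following approximation result is the core of the paper.

\begin{proposition}\label{approx}
Let $\chi\in BV(\Omega;\{0,1\})$ and $u\in W^{1,1}(\Omega;\R^d)$. There exist $u_n\in C^\infty(\Omega;\R^d)$, open sets $E_n\subset\Omega$ with $\Omega\cap\partial E_n$ smooth, and $\eps_n\to0^+$ such that the following holds, with $\chi_n:=\chi_{E_n}$:
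\begin{itemize}
\item[\rm(i)] $\chi_n\to\chi$ in $L^1(\Omega)$ and $|D\chi_n|(\Omega)\to|D\chi|(\Omega)$;
\item[\rm(ii)] $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e.\ in $\Omega$;
\item[\rm(iii)] for every $x\in\Omega$, with $B=B(x,3\eps_n\ell(x))$ and $C=C(N,d)$,
\begin{gather*}
|u_n(x)|\le C(|u|)_B,\qquad|\nabla u_n(x)|\le C(|\nabla u|)_B,\\
(1-\chi_n(x))|\nabla u_n(x)|\le C\big((1-\chi)|\nabla u|\big)_B.
\end{gather*}
\end{itemize}
\end{proposition}

\begin{proof}
Let $E:=\{\chi=1\}$ and $\mu:=|D\chi|$. For $0<\eps\le1/16$ we write
$$r(x):=\eps\ell(x),\qquad B_x:=B(x,r(x)),\qquad B_x^*:=B(x,3r(x))\subset\subset\Omega.$$
Since $|\nabla r|\le1/16$,
\begin{equation}\label{radii}
|y-x|<4r(x)\quad\Longrightarrow\quad\tfrac12r(x)\le r(y)\le2r(x).
\end{equation}
In particular, if $y\in B_x$, then $B_y\subset B_x^*$ and the radius of $B_y$ is at least one sixth of that of $B_x^*$. Let $G_\eps$ be the set of points $x\in\Omega$ such that \eqref{small} holds with $B=B_x^*$.

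\smallskip
\emph{Step 1. Smoothed medians.} Define
$$m_\eps(y):=\big(m(u^1;B_y),\dots,m(u^d;B_y)\big),\qquad v_\eps:=S_\eps m_\eps.$$
Each component of $m_\eps$ is lower semicontinuous, because $y\mapsto|B_y\cap\{u^i>t\}|/|B_y|$ is continuous for every $t$. By \eqref{med}, $|m_\eps|\le C(|u|)_{B_x^*}$ on $B_x$. Hence $v_\eps$ is well defined and smooth, and
\begin{equation}\label{v0}
|v_\eps(x)|\le C(|u|)_{B_x^*}\quad\text{for }x\in\Omega.
\end{equation}
We apply \eqref{S} with the constant map $a=m_\eps(x)$, and we estimate $|m_\eps(y)-m_\eps(x)|$ for $y\in B_x$ by Lemma \ref{median}. Using the lemma first with the empty set and then with $E$, we obtain
\begin{align}
|\nabla v_\eps(x)|&\le C(|\nabla u|)_{B_x^*}&&\text{for }x\in\Omega,\label{v1}\\
|\nabla v_\eps(x)|&\le C\big((1-\chi)|\nabla u|\big)_{B_x^*}&&\text{for }x\in G_\eps.\label{v2}
\end{align}

We claim that
\begin{equation}\label{ae}
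v_\eps\to u\quad\text{and}\quad\nabla v_\eps\to\nabla u\quad\text{a.e.\ in }\Omega,\text{ as }\eps\to0^+.
\end{equation}
For a.e.\ $x$, the affine map $a(z):=u(x)+\nabla u(x)(z-x)$ satisfies $(|u-a|)_{B(x,s)}=o(s)$ as $s\to0^+$ (see \cite[Theorem 3.83]{AFP}). Fix such a point $x$, an index $i$ and $\eta>0$. There is $c>0$, depending only on $N$, $\eta$ and $|\nabla u(x)|$, such that for every ball $B(y,s)$ each of the two sets
$$\{z\in B(y,s):\pm(a^i(z)-a^i(y))\le\eta s\}$$
has measure at least $(\frac12+c)|B(y,s)|$. By Chebyshev's inequality, if $\eps$ is small then
$$\big|\{z\in B_y:|u(z)-a(z)|>\eta r(y)\}\big|<c|B_y|\quad\text{for all }y\in B_x.$$
Thus each of the inequalities $u^i\le a^i(y)+2\eta r(y)$ and $u^i\ge a^i(y)-2\eta r(y)$ holds on more than half of $B_y$. By \eqref{med}, $|m_\eps^i(y)-a^i(y)|\le2\eta r(y)$. Since $\eta$ is arbitrary, $\sup_{B_x}|m_\eps-a|=o(r(x))$, and \eqref{ae} follows from \eqref{S}.

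It remains to approximate the hard phase by subsets of $G_\eps$.

\smallskip
\emph{Step 2. Moving the interface into the hard phase.} Fix a non-increasing function $\vartheta\in C^\infty(\R;[0,1])$ with $\vartheta(0)=1$ and $\vartheta=0$ on $[\frac14,+\infty)$. For $0<\sigma<\frac12$ set $g_\sigma:=S_\sigma\chi$ and $h_\sigma:=\vartheta(g_\sigma)$. We show that, as $\sigma\to0^+$,
\begin{equation}\label{h}
h_\sigma\to1-\chi\text{ in }L^1(\Omega),\qquad\int_\Omega h_\sigma\,d\mu\to0,\qquad\limsup\int_\Omega|\nabla h_\sigma|\,dx\le\mu(\Omega).
\end{equation}
We have $g_\sigma\to\chi$ at Lebesgue points. By De Giorgi's theorem and the symmetry of $\rho$, we also have $g_\sigma\to\frac12$ on the reduced boundary of $E$, hence $\mu$-a.e. The first two statements in \eqref{h} follow by dominated convergence.

For the third, write $g_\sigma(x)=\int\chi(x+\sigma\ell(x)z)\rho(z)\,dz$. For $|z|\le1$, the map $x\mapsto x+\sigma\ell(x)z$ is a diffeomorphism of $\R^N$ which fixes every point outside $\Omega$, so it maps $\Omega$ onto itself. By \eqref{diffeo},
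$$\int_\Omega|\nabla g_\sigma|\,dx\le(1+C\sigma)\mu(\Omega).$$
Let $L:=\max|\vartheta'|>1$ and $\vartheta_1(t):=\vartheta(t)+Lt$. Then $|\nabla h_\sigma|=L|\nabla g_\sigma|-|\nabla(\vartheta_1(g_\sigma))|$, and $\vartheta_1(g_\sigma)\to1+(L-1)\chi$ in $L^1$. By lower semicontinuity of the total variation, the upper limit in \eqref{h} is at most $L\mu(\Omega)-(L-1)\mu(\Omega)=\mu(\Omega)$.

\smallskip
\emph{Step 3. Removing the points outside $G_\eps$.} Set
$$b_\eps:=\Lambda\,\big(S_{4\eps}\chi+r\,S_{4\eps}\mu\big)\in C^\infty(\Omega).$$
Since $\rho$ has a positive lower bound on $B(0,\frac34)$, we can choose $\Lambda=\Lambda(N)\ge1$ such that
\begin{equation}\label{bG}
\{b_\eps<1\}\subset G_\eps.
\end{equation}
Let $k_\eps(x):=r(x)^{-N}\mu(B(x,4r(x)))$. The bounds on the kernel give $S_{4\eps}\mu+r|\nabla S_{4\eps}\mu|\le Ck_\eps$. By \eqref{S}, with $a$ equal to the mean of $\chi$ on $B(x,4r(x))$, and by \eqref{poincare}, we also have $|\nabla S_{4\eps}\chi|\le Ck_\eps$. Therefore $|\nabla b_\eps|\le Ck_\eps$.

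For every bounded continuous function $h\ge0$ on $\Omega$, Fubini's theorem and \eqref{radii} give
\begin{equation}\label{fubini}
\int_\Omega h\,k_\eps\,dx\le C\int_\Omega\Big(\sup_{B(y,8r(y))}h\Big)\,d\mu(y)\longrightarrow C\int_\Omega h\,d\mu\quad\text{as }\eps\to0^+,
\end{equation}
with $C=C(N)$. Taking $h=1$ we get $\|rS_{4\eps}\mu\|_{L^1}\le C\eps\mu(\Omega)$. Hence $b_\eps\to\Lambda\chi$ and $\vartheta(b_\eps)\to1-\chi$ in $L^1(\Omega)$.

Now let $\psi_{\sigma,\eps}:=h_\sigma\,\vartheta(b_\eps)$. For fixed $\sigma$, we have $\psi_{\sigma,\eps}\to h_\sigma(1-\chi)$ in $L^1$ as $\eps\to0^+$. By \eqref{fubini},
$$\limsup_{\eps\to0^+}\int_\Omega|\nabla\psi_{\sigma,\eps}|\,dx\le\int_\Omega|\nabla h_\sigma|\,dx+C\int_\Omega h_\sigma\,d\mu,$$
where $C$ does not depend on $\sigma$. In view of \eqref{h} and \eqref{bG}, we can choose $\sigma_n,\eps_n\to0^+$ such that the functions $\psi_n:=\psi_{\sigma_n,\eps_n}\in C^\infty(\Omega;[0,1])$ satisfy
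$$\psi_n\to1-\chi\text{ in }L^1,\qquad\limsup_n\int_\Omega|\nabla\psi_n|\,dx\le\mu(\Omega),\qquad\{\psi_n>0\}\subset G_{\eps_n}.$$

\smallskip
\emph{Step 4. Conclusion.} Take $\tau_n\to0^+$ with $\|\psi_n-(1-\chi)\|_{L^1}\le\tau_n^2$. For large $n$, the coarea formula and Sard's theorem provide a regular value $t_n\in(\tau_n,1-\tau_n)$ of $\psi_n$ such that $E_n:=\{\psi_n<t_n\}$ satisfies
$$P(E_n;\Omega)\le\frac1{1-2\tau_n}\int_\Omega|\nabla\psi_n|\,dx.$$
On $E_n\triangle E$ we have $|\psi_n-(1-\chi)|\ge\tau_n$, so $|E_n\triangle E|\le\tau_n$. Together with the lower semicontinuity of the perimeter, this proves (i). Finally, let $u_n:=v_{\eps_n}$. Since $\Omega\setminus E_n\subset G_{\eps_n}$, statements (ii) and (iii) follow from \eqref{v0}--\eqref{ae}.
\end{proof}

Given $u$, we consider the following classes $X$ of competitors:
\begin{itemize}
\item[(a)] $X=W^{1,p}(\Omega;\R^d)\cap W^{1,q}_\loc(\Omega;\R^d)$;
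\item[(b)] $X=W^{1,q}(\Omega;\R^d)$, provided $\Omega$ has Lipschitz boundary, or $u\in W^{1,q}(\Omega\setminus K;\R^d)$ for some compact set $K\subset\Omega$;
\item[(c)] $X=u_0+W^{1,q}_0(\Omega;\R^d)$, provided $\Omega$ has Lipschitz boundary, $u_0\in W^{1,q}(\Omega;\R^d)$ and $u\in u_0+W^{1,p}_0(\Omega;\R^d)$.
\end{itemize}

\begin{lemma}\label{density}
Let $(\chi,u)\in\cD$ and let $X$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}. Then there are $u_n\in X$ and open sets $E_n\subset\Omega$, with $|\Omega\cap\partial E_n|=0$, such that $(\chi_{E_n},u_n)\to(\chi,u)$ in $\cD$. If $N\ge2$ and $0<\int_\Omega\chi\,dx<|\Omega|$, we may also require that $|E_n|=\int_\Omega\chi\,dx$.
\end{lemma}

\begin{proof}
(a) Take the sequence given by Proposition \ref{approx}. By (iii), the functions $|u_n|+|\nabla u_n|$ are dominated by $CM(|u|+|\nabla u|)\in L^p$. Likewise, the functions $(1-\chi_n)|\nabla u_n|$ are dominated by $CM((1-\chi)|\nabla u|)\in L^q$. Convergence in $\cD$ follows from (i), (ii) and dominated convergence.

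(b) Suppose that $u\in W^{1,q}(\Omega\setminus K;\R^d)$. For large $n$, the set $K_n:=\{\dist(\cdot,K)\le3\eps_n\}$ is a compact subset of $\Omega$. Outside $K_n$, (iii) gives
$$|u_n|+|\nabla u_n|\le CM\big(\chi_{\Omega\setminus K}(|u|+|\nabla u|)\big)\in L^q.$$
Hence $u_n\in W^{1,q}(\Omega;\R^d)$. The same estimate shows that $u_n$ has compact support in $\Omega$ if $u$ does.

Suppose instead that $\Omega$ has Lipschitz boundary, and let $\Psi_t$ be as in \eqref{push}. Then $u_n\circ\Psi_t\in C^\infty(\overline\Omega;\R^d)$. For $1\le s<+\infty$ and $g\in L^s(\R^N)$, we have $g\circ\Psi_t\to g$ in $L^s$ as $t\to0^+$. We apply this to $\chi_n$, $u_n$, $\nabla u_n$ and $(1-\chi_n)\nabla u_n$, and we use \eqref{diffeo} for the perimeter. It follows that $(\chi_n\circ\Psi_t,u_n\circ\Psi_t)\to(\chi_n,u_n)$ in $\cD$. A diagonal argument concludes the proof in this case.

(c) The map $(\chi,w)\mapsto(\chi,w+u_0)$ is a homeomorphism of $\cD$, so we may assume that $u_0=0$. Extend $u$ by zero, and extend $\chi$ so that $|D\chi|(\partial\Omega)=0$. Then $u\circ\Psi_t^{-1}$ has compact support in $\Omega$. By \eqref{diffeo},
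$$\limsup_{t\to0^+}|D(\chi\circ\Psi_t^{-1})|(\Omega)\le|D\chi|(\overline\Omega)=|D\chi|(\Omega).$$
As before, $(\chi\circ\Psi_t^{-1},u\circ\Psi_t^{-1})\to(\chi,u)$ in $\cD$. By the first part of (b), each of these pairs can be approximated using functions in $C_c^\infty(\Omega;\R^d)$.

We turn to the volume constraint. Let $E:=\{\chi=1\}$, and let $x_1\in\Omega$ be a point of density one for $E$. For small $s>0$ set $B:=B(x_1,2s)$ and $B':=B(x_1,s)$. Take $\varphi\in C_c^\infty(B;[0,1])$ with $\varphi=1$ on $B'$ and $|\nabla\varphi|\le C/s$, and define
$$E^s:=(E\cup B)\setminus B',\qquad u^s:=u-\varphi\,\big(u-(u)_B\big).$$
Then
\begin{gather*}
\|u^s-u\|_{W^{1,p}}\le C\|\nabla u\|_{L^p(B)},\qquad P(E^s;\Omega)\le P(E;\Omega)+Cs^{N-1},\\
(1-\chi_{E^s})\nabla u^s=\chi_{\Omega\setminus B}(1-\chi)\nabla u.
\end{gather*}
Thus $(\chi_{E^s},u^s)\to(\chi,u)$ in $\cD$ as $s\to0^+$. Moreover, $|E^s|=|E|+|B\setminus E|-|B'|<|E|$ for small $s$. Since $u^s=u$ near $\partial\Omega$, the first part of the lemma applies to these pairs with the same class $X$. We can therefore choose $(E_n,u_n)$ with $|E_n|<|E|$.

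Let $x_0\in\Omega$ be a point of density zero for $E$. For each small $s>0$ we have $|E_n\cup B(x_0,s)|\to|E\cup B(x_0,s)|>|E|$. By continuity, for large $n$ there are $s_n\to0^+$ with $|E_n\cup B(x_0,s_n)|=|E|$. Replacing $E_n$ by $E_n\cup B(x_0,s_n)$ preserves the convergence in $\cD$.
\end{proof}

The next lemma gives the lower bound in each phase separately.

\begin{lemma}\label{lsc}
Let $s>1$ and let $V$ be quasiconvex with $0\le V(\xi)\le C(1+|\xi|^s)$. Let $\zeta_n\weakstar\zeta$ in $BV(\Omega;\{0,1\})$, and let $u_n,u\in W^{1,1}(\Omega;\R^d)$ satisfy $u_n\to u$ in $L^1$ and $\sup_n\int_\Omega\zeta_n|\nabla u_n|^s\,dx<+\infty$. Then
$$\int_\Omega\zeta\,V(\nabla u)\,dx\le\liminf_{n\to+\infty}\int_\Omega\zeta_nV(\nabla u_n)\,dx.$$
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a limit and that $\zeta_n\to\zeta$ and $u_n\to u$ a.e. The sets
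$$A_k:=\{x\in\Omega:\zeta_n(x)=1\text{ and }|u_n(x)|\le k\text{ for all }n\ge k\}$$
increase to $\{\zeta=1\}$, up to a null set. Fix $k$ and let $T$ truncate each component at $\pm(k+1)$. By \eqref{leibniz}, the functions $w_n:=\zeta_nT(u_n)$ and $w:=\zeta T(u)$ satisfy the hypotheses of Theorem \ref{ambrosio}. Almost everywhere on $A_k$ we have $\nabla w=\nabla u$, and $\nabla w_n=\nabla u_n$ for $n\ge k$. Hence
$$\int_{A_k}V(\nabla u)\,dx\le\liminf_n\int_{A_k}V(\nabla u_n)\,dx\le\lim_n\int_\Omega\zeta_nV(\nabla u_n)\,dx.$$
It suffices to let $k\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses are inherited by open subsets, so we may take $A=\Omega$ in \eqref{rep}.

\emph{Lower bound.} Let $\chi_n\weakstar\chi$ and $u_n\weak u$ in $W^{1,p}$. We may assume that $F(\chi_n,u_n)$ has a finite limit. The sequence $u_n$ converges in $L^1_\loc$ and is bounded in $L^p$, so it converges in $L^1(\Omega;\R^d)$. Lemma \ref{lsc}, with $s=p$, $\zeta_n=\chi_n$ and $V=QW_1$, gives
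$$\int_\Omega\chi\,QW_1(\nabla u)\,dx\le\liminf_n\int_\Omega\chi_nW_1(\nabla u_n)\,dx.$$
Similarly,
$$\int_\Omega(1-\chi)\,QW_0(\nabla u)\,dx\le\liminf_n\int_\Omega(1-\chi_n)W_0(\nabla u_n)\,dx.$$
Under (H1) this follows from Lemma \ref{lsc} with $s=q$, because $(1-\chi_n)\nabla u_n$ is bounded in $L^q$. Under (H2) it follows from Theorem \ref{ioffe}. Adding the perimeter term, we conclude that
$$\overline F(\chi,u;\Omega)\le\cF_\loc(\chi,u;\Omega)\le\cF(\chi,u;\Omega).$$

\emph{Upper bound.} Under (H1) we have $QW_0(\xi)\ge c|\xi|^q-1/c$, so $\overline F=+\infty$ outside $\cD$. Thus, in both cases, we may assume that $(\chi,u)\in\cD$. Let $X$ be as in (a) or (b), let $(E_n,u_n)$ be given by Lemma \ref{density}, and set $\chi_n:=\chi_{E_n}$.

For $\tau>0$, let $f_\tau(b,\xi):=f(b,\xi)+\tau|\xi|^p$. This density also satisfies \eqref{growth}, with a larger constant. Choose open sets $A_n\subset\subset\Omega$ such that
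$$\int_{\Omega\setminus A_n}f_\tau(\chi_n,\nabla u_n)\,dx\le\frac1n.$$
The open sets $A_n\cap E_n$ and $A_n\setminus\overline{E_n}$ cover $A_n$ up to a null set, and $u_n\in W^{1,q}(A_n;\R^d)$. We apply Theorem \ref{dac} in each of them and extend the perturbations by zero. This gives $\varphi_n\in W^{1,q}_0(\Omega;\R^d)$ with $\|\varphi_n\|_{L^q}\le1/n$ and
$$\int_\Omega f_\tau(\chi_n,\nabla u_n+\nabla\varphi_n)\,dx\le\int_\Omega Qf_\tau(\chi_n,\nabla u_n)\,dx+\frac2n.$$
By Remark \ref{cont}, the right-hand side converges to $\int_\Omega Qf_\tau(\chi,\nabla u)\,dx<+\infty$. Since $f_\tau(b,\xi)\ge\tau|\xi|^p$, the sequence $u_n+\varphi_n\in X$ is bounded in $W^{1,p}$, and therefore it converges weakly to $u$. Moreover,
$$\limsup_{n\to+\infty}F(\chi_n,u_n+\varphi_n)\le\int_\Omega Qf_\tau(\chi,\nabla u)\,dx+|D\chi|(\Omega).$$
By \eqref{Q}, $Qf_\tau$ decreases to $Qf$ as $\tau\to0^+$. By dominated convergence, the right-hand side tends to $\overline F(\chi,u;\Omega)$. Case (a) gives the upper bound for $\cF_\loc$, and case (b) gives it for $\cF$.
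\end{proof}

\begin{corollary}\label{constraints}
Let the hypotheses of Theorem \ref{main} hold, and let $X$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}. Then
$$\overline F(\chi,u;\Omega)=\inf\Big\{\liminf_{n\to+\infty}F(\chi_n,u_n):u_n\in X,\ u_n\weak u\text{ in }W^{1,p},\ \chi_n\weakstar\chi\Big\}.$$
If $N\ge2$ and $0<\int_\Omega\chi\,dx<|\Omega|$, the infimum does not change when we add the constraint $\int_\Omega\chi_n\,dx=\int_\Omega\chi\,dx$.
\end{corollary}

\begin{proof}
The lower bound above holds for all sequences. The proof of the upper bound does not modify the sets $E_n$ of Lemma \ref{density}, and $X+W^{1,q}_0(\Omega;\R^d)\subset X$ in all three cases.
\end{proof}

In particular, under (H1) the Dirichlet problem on a Lipschitz domain has no Lavrentiev gap: the infimum of $F$ over pairs with $u\in u_0+W^{1,q}_0$ equals the infimum of $\overline F$ over pairs with $u\in u_0+W^{1,p}_0$. For $N\ge2$ the same is true with a prescribed volume fraction.

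For the sets considered in \cite{BZ2}, the integrability assumption on $u$ can be removed even without coercivity.

\begin{proposition}\label{nice}
Let $W_0$ and $W_1$ be convex and satisfy \eqref{growth}. Let $E\subset\subset\Omega$ be open, with $\HH(\partial E)=P(E;\R^N)<+\infty$. Then $\cF_\loc(\chi_E,u;\Omega)=F(\chi_E,u)$ for every $u\in W^{1,p}(\Omega;\R^d)$.
\end{proposition}

\begin{proof}
The lower bound follows from Theorem \ref{ioffe}. For the upper bound we may assume that $g:=(1-\chi_E)W_0(\nabla u)\in L^1(\Omega)$.

Let $B\supset\supset\Omega$ be a ball. Theorem \ref{schmidt} applies to $D:=B\setminus\overline E$. The open sets $U_j:=\Omega\setminus\overline{D_j}$ contain $\overline E$ and satisfy $|U_j\setminus E|\to0$. By the lower semicontinuity of the perimeter in $\R^N\setminus\overline\Omega$, we have $\limsup_jP(U_j;\Omega)\le P(E;\Omega)$.

Fix $j\ge2$ and $\tau:=1/j$. Let $\{\varphi_i\}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity. Let $\rho_i$ be standard mollifiers with radii smaller than $\dist(\overline E,\Omega\setminus U_j)$ and $\dist(\operatorname{supp}\varphi_i,\partial\Omega)$. Define the smooth maps
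$$v:=\sum_i\varphi_i\,(u*\rho_i),\qquad e:=\sum_i(u*\rho_i)\otimes\nabla\varphi_i=\sum_i(u*\rho_i-u)\otimes\nabla\varphi_i.$$
If the radii are small enough, then
$$\|v-u\|_{W^{1,p}}+\|e\|_{W^{1,1}}\le\tau^2,\qquad\sum_i\int_\Omega\varphi_i\,(g*\rho_i)\,dx\le\int_\Omega g\,dx+\tau.$$
By the coarea formula there is $t\in(\tau/2,\tau)$ such that $Z:=\{|e|>t\}$ satisfies $|Z|+P(Z;\Omega)\le C\tau$. Since $\nabla v=\sum_i\varphi_i(\nabla u*\rho_i)+e$, Jensen's inequality gives
$$W_0\big((1-\tau)\nabla v\big)\le(1-\tau)\sum_i\varphi_i\,(g*\rho_i)+\tau\max_{|\xi|\le1}W_0(\xi)\quad\text{in }\Omega\setminus(U_j\cup Z).$$
As $j\to+\infty$, the functions $(1-\tau)v$ converge to $u$ strongly in $W^{1,p}$, so the energy of the soft phase converges by \eqref{growth}. Hence the pairs $(\chi_{U_j\cup Z},(1-\tau)v)$ form a recovery sequence.
\end{proof}

We conclude with the two examples announced in the Introduction. We write $|x|_\infty:=\max_i|x_i|$. The first example adapts the cavitation construction of Ball and Murat \cite{BM}.

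\begin{example}\label{ex1}
Let $N=d=q\ge2$, $1<p\le s<N$ and $\Omega=(-\frac12,\frac12)^N$. For $\gamma>0$ set
$$W_1(\xi):=|\xi|^p,\qquad W_0(\xi):=|\xi|^s+\gamma|\det\xi|.$$
Then $W_0$ is polyconvex and $s$-coercive, and $\overline F(0,\mathrm{id};\Omega)>\gamma$.

For $0<\lambda<1$ let $U_\lambda(y):=y/\max\{2|y|_\infty,\lambda\}$. This map is Lipschitz and equals the identity on $\partial\Omega$. It satisfies $|\nabla U_\lambda(y)|\le C/|y|$, and $\det\nabla U_\lambda=0$ a.e.\ in $\Omega\setminus\lambda\Omega$. Extend $U_\lambda-\mathrm{id}$ and $\chi_{\lambda\Omega}$ periodically, take $\lambda=n^{-2}$, and set
$$u_n(x):=x+\tfrac1n(U_\lambda-\mathrm{id})(nx),\qquad\chi_n(x):=\chi_{\lambda\Omega}(nx).$$
Then $u_n\weak\mathrm{id}$ in $W^{1,p}$, $\chi_n\to0$ in $L^1$ and $|D\chi_n|(\Omega)\le2Nn\lambda^{N-1}\to0$. Moreover, $F(\chi_n,u_n)\le C(N,s)$, independently of $\gamma$. Thus $\cF(0,\mathrm{id};\Omega)<\overline F(0,\mathrm{id};\Omega)$ for large $\gamma$, however close $s$ is to $q$.
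\end{example}

The second example is a vectorial version of Zhikov's checkerboard \cite{Z}; see also \cite{ABF} for concentration effects in the gap problem. Here the obstruction persists when $\chi$ is allowed to vary.

\begin{example}\label{ex2}
Let $N=d=2$, $\frac32<p<2$ and $q=\frac p{p-1}$, so that $p<q<2p$. Denoting the rows of $\xi$ by $\xi^1,\xi^2$, set
$$W_1(\xi):=\tfrac1p|\xi^1|^p+\tfrac1q|\xi^2|^q,\qquad W_0(\xi):=\tfrac1q|\xi^1|^q+\tfrac1p|\xi^2|^p.$$
These convex densities satisfy the assumptions under which \eqref{nus} holds, but $W_1$ violates \eqref{growth}. Let
$$\Omega:=(-1,1)^2,\qquad E:=\{x\in\Omega:|x_2|>|x_1|\},\qquad\chi:=\chi_E,\qquad u(x):=x/|x|_\infty.$$
Since $\nabla u^2=0$ in $E$ and $\nabla u^1=0$ a.e.\ outside $E$, we have $F(\chi,u)<+\infty$. We claim that
\begin{equation}\label{four}
\cF_\loc(\chi,u;\Omega)=\cF(\chi,u;\Omega)=F(\chi,u)+4.
\end{equation}

Let $(\chi_n,u_n)$ be admissible for $\cF_\loc$, and assume that $F(\chi_n,u_n)$ converges. By Fatou's lemma, for a.e.\ $s\in(0,1)$ a subsequence of $u_n$ converges to $u$ weakly in $W^{1,p}(\partial(s\Omega))$, hence uniformly on $\partial(s\Omega)$. Young's inequality gives $f(b,\xi)\ge\det\xi$. Since $q>2$, we may integrate by parts and obtain, along this subsequence,
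$$\int_{s\Omega}f(\chi_n,\nabla u_n)\,dx\ge\oint_{\partial(s\Omega)}u_n^1\,du_n^2\longrightarrow\oint_{\partial(s\Omega)}u^1\,du^2=|\Omega|=4.$$
Applying Theorem \ref{ioffe} and the lower semicontinuity of the perimeter in $\Omega\setminus s\overline\Omega$, and letting $s\to0^+$, we get $\cF_\loc(\chi,u;\Omega)\ge F(\chi,u)+4$.

For the converse, let $L>0$ be small, $h:=L^{q-1}$ and $R:=(-L,L)\times(-h,h)$. With $\gamma(x):=\max\{|x_1|-L,\,|x_2|-h,\,0\}$, define
$$u_L(x):=\Big(\frac{x_1}{L+\gamma(x)},\frac{x_2}{h+\gamma(x)}\Big),\qquad E_L:=\big\{x\in\Omega:|x_2|-h>(|x_1|-L)^+\big\}.$$
The map $u_L$ is Lipschitz, and $P(E_L;\Omega)\to P(E;\Omega)$ as $L\to0^+$. On each of the two components of $E_L$, and on each of the two remaining parts of $\Omega\setminus R$, the pair $(\chi_{E_L},u_L)$ is a translate of $(\chi,u)$. Hence the bulk energy outside $R$ tends to that of $(\chi,u)$. In $R$, since $h^p=L^q=Lh$, the bulk energy equals
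$$4Lh\Big(\frac1{qL^q}+\frac1{ph^p}\Big)=4.$$
The functions $u_L$ are thus bounded in $W^{1,p}$, and they converge to $u$ a.e. This proves \eqref{four}. The proof of the lower bound applies in every square $s\Omega$, so $\nu^s(\chi,u;\cdot)=4\delta_0$.
\end{example}

\section{Dimension Reduction}

We now apply Theorem \ref{main} to the optimal design of thin films in the membrane regime of Le Dret and Raoult \cite{LR}. Let $\omega\subset\R^2$ be a bounded open set with Lipschitz boundary, let $\Omega:=\omega\times(0,1)$, and let $N=d=3$. We write $x=(x_\alpha,x_3)$ and $\xi=(\xi_\alpha|\xi_3)$, and we identify functions on $\omega$ with functions on $\Omega$ that do not depend on $x_3$. After rescaling, the energy of a film of thickness $\eps$ is
$$F_\eps(\chi,u):=\int_\Omega f\big(\chi,(\nabla_\alpha u|\tfrac1\eps\nabla_3u)\big)\,dx+\big|(D_\alpha\chi,\tfrac1\eps D_3\chi)\big|(\Omega).$$
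Given $u_0\in W^{1,q}(\omega;\R^3)$, we define, as in \cite{BZ2},
\begin{align*}
\cF^{DR}(\chi,u):=\inf\Big\{\liminf_{\eps\to0^+}F_\eps(\chi_\eps,u_\eps):\ &u_\eps\in W^{1,q}(\Omega;\R^3),\ u_\eps=u_0\text{ on }\partial\omega\times(0,1),\\
&u_\eps\weak u\text{ in }W^{1,p}(\Omega;\R^3),\ \chi_\eps\weakstar\chi\Big\}.
\end{align*}
We also set $\widehat W_i(\xi_\alpha):=\inf_{\xi_3\in\R^3}W_i(\xi_\alpha|\xi_3)$ and $\widehat f(b,\cdot):=b\widehat W_1+(1-b)\widehat W_0$.

\begin{proposition}\label{film}
Assume \eqref{pq}, \eqref{growth}, {\rm(H1)} and $W_1(\xi)\ge c|\xi|^p-1/c$. Then, for every $\chi\in BV(\omega;\{0,1\})$ and every $u\in u_0+W^{1,p}_0(\omega;\R^3)$,
\begin{equation}\label{DR}
\cF^{DR}(\chi,u)=\int_\omega Q\widehat f(\chi,\nabla_\alpha u)\,dx_\alpha+|D_\alpha\chi|(\omega).
\end{equation}
\end{proposition}

Propositions 4.1 and 4.4 of \cite{BZ2} require that $Qf(b,\cdot)$ be convex and that $\{\chi=1\}$ be a connected Lipschitz set compactly contained in $\omega$. Under the two-sided growth conditions above, which are essentially those of \cite[Proposition 4.4]{BZ2}, neither assumption is needed.

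\begin{proof}
By coercivity, the infimum defining $\widehat W_i$ is attained, and every minimiser satisfies $|\xi_3|\le C(1+|\xi_\alpha|)$. Hence $\widehat W_i$ is continuous, and it has the same upper and lower bounds as $W_i$. Let $I$ denote the right-hand side of \eqref{DR}.

For the lower bound, consider admissible pairs along a sequence $\eps\to0^+$ on which the energy is bounded. Then $(1-\chi_\eps)\nabla u_\eps$ is bounded in $L^q$. The functions $V_i(\xi):=Q\widehat W_i(\xi_\alpha)$ are quasiconvex on $\R^{3\times3}$, as one sees by integrating the quasiconvexity inequality over the slices $\{x_3=t\}$. They also satisfy $V_i(\xi)\le W_i(\xi_\alpha|\frac1\eps\xi_3)$. We apply Lemma \ref{lsc} to $V_1$ with $s=p$ and to $V_0$ with $s=q$. Together with the lower semicontinuity of $\chi\mapsto|D_\alpha\chi|(\Omega)$, this gives $\cF^{DR}(\chi,u)\ge I$.

For the upper bound, assume that $I<+\infty$ and fix $\eta>0$. We apply Corollary \ref{constraints}, case (c), to $\widehat f$ in $\omega$. It provides $\chi_n\weakstar\chi$ and $u_n\in u_0+W^{1,q}_0(\omega;\R^3)$ such that $u_n\weak u$ in $W^{1,p}$ and
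$$\int_\omega\widehat f(\chi_n,\nabla_\alpha u_n)\,dx_\alpha+|D_\alpha\chi_n|(\omega)\le I+\eta.$$
Choose a measurable function $\bar\psi_n$ with $f(\chi_n,(\nabla_\alpha u_n|\bar\psi_n))=\widehat f(\chi_n,\nabla_\alpha u_n)$. Since $|\bar\psi_n|\le C(1+|\nabla_\alpha u_n|)$, it belongs to $L^q$. Approximating it in $L^q$, we find $\psi_n\in C_c^\infty(\omega;\R^3)$ such that
$$\int_\omega f\big(\chi_n,(\nabla_\alpha u_n|\psi_n)\big)\,dx_\alpha+|D_\alpha\chi_n|(\omega)\le I+2\eta.$$
The functions $u_{n,\eps}:=u_n+\eps x_3\psi_n$ satisfy the lateral boundary condition. For fixed $n$, as $\eps\to0^+$, they converge to $u_n$ in $W^{1,q}(\Omega;\R^3)$, and $F_\eps(\chi_n,u_{n,\eps})$ converges to the left-hand side of the last inequality. Letting $n=n(\eps)\to+\infty$ slowly enough, we obtain $\cF^{DR}(\chi,u)\le I+2\eta$. Since $\eta$ is arbitrary, \eqref{DR} follows.
\end{proof}

\begin{thebibliography}{99}
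\small
\bibitem{ABF} E. Acerbi, G. Bouchitt\'e, I. Fonseca, Relaxation of convex functionals: the gap problem, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 359--390.
\bibitem{A} L. Ambrosio, On the lower semicontinuity of quasiconvex integrals in $SBV(\Omega,\R^k)$, \emph{Nonlinear Anal.} 23 (1994), 405--425.
\bibitem{AB} L. Ambrosio, G. Buttazzo, An optimal design problem with perimeter penalization, \emph{Calc. Var. Partial Differential Equations} 1 (1993), 55--69.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BM} J. M. Ball, F. Murat, $W^{1,p}$-quasiconvexity and variational problems for multiple integrals, \emph{J. Funct. Anal.} 58 (1984), 225--253.
\bibitem{BZ1} A. C. Barroso, E. Zappale, Relaxation for optimal design problems with non-standard growth, \emph{Appl. Math. Optim.} 80 (2019); arXiv:1712.03657.
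\bibitem{BZ2} A. C. Barroso, E. Zappale, An optimal design problem with non-standard growth and no concentration effects, \emph{Asymptot. Anal.} 128 (2022); arXiv:2007.01863, whose numbering we follow.
\bibitem{BCS} A. Braides, A. Chambolle, M. Solci, A relaxation result for energies defined on pairs set-function and applications, \emph{ESAIM Control Optim. Calc. Var.} 13 (2007), 717--734.
\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia, Korn and Poincar\'e--Korn inequalities for functions with a small jump set, \emph{Math. Ann.} 383 (2022), 1179--1216.
\bibitem{CCI} A. Chambolle, S. Conti, F. Iurlano, Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy, \emph{J. Math. Pures Appl.} 128 (2019), 119--139.
\bibitem{CTZ} G.-Q. Chen, M. Torres, W. P. Ziemer, Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws, \emph{Comm. Pure Appl. Math.} 62 (2009), 242--304.
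\bibitem{D} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.
\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, Existence theorem for a minimum problem with free discontinuity set, \emph{Arch. Rational Mech. Anal.} 108 (1989), 195--218.
\bibitem{FMy} I. Fonseca, J. Mal\'y, Relaxation of multiple integrals below the growth exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 309--338.
\bibitem{FM} G. A. Francfort, J.-J. Marigo, Stable damage evolution in a brittle continuous medium, \emph{European J. Mech. A Solids} 12 (1993), 149--189.
\bibitem{GHL} C. Gui, Y. Hu, Q. Li, On smooth interior approximation of sets of finite perimeter, arXiv:2210.11734.
\bibitem{HKT} T. Heikkinen, P. Koskela, H. Tuominen, Approximation and quasicontinuity of Besov and Triebel--Lizorkin functions, \emph{Trans. Amer. Math. Soc.} 369 (2017), 3547--3573.
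\bibitem{I} A. D. Ioffe, On lower semicontinuity of integral functionals I, \emph{SIAM J. Control Optim.} 15 (1977), 521--538.
\bibitem{KL} R. V. Kohn, F.-H. Lin, Partial regularity for optimal design problems involving both bulk and surface energies, \emph{Chinese Ann. Math. Ser. B} 20 (1999), 137--158.
\bibitem{LR} H. Le Dret, A. Raoult, The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity, \emph{J. Math. Pures Appl.} 74 (1995), 549--578.
\bibitem{SS} M. Santilli, B. Schmidt, Two phase models for elastic membranes with soft inclusions, arXiv:2106.01120.
\bibitem{S} T. Schmidt, Strict interior approximation of sets of finite perimeter and functions of bounded variation, \emph{Proc. Amer. Math. Soc.} 143 (2015), 2069--2084.
\bibitem{Z} V. V. Zhikov, On Lavrentiev's phenomenon, \emph{Russian J. Math. Phys.} 3 (1995), 249--269.
\end{thebibliography}

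\end{document}
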